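# Dominance and degree of every component of the rank-two de Rham nilpotent cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly and Pham proved that at least one component of the rank-two de Rham nilpotent cone with nonzero $p$-curvature dominates the moduli space of bundles. We determine exactly which components do, and compute the degree of each. The results hold for every curve, every odd characteristic, and both parities of the determinant. They answer the question and prove both conjectures in the last section of their paper.

## 1. Results

Let $X$ be a smooth projective connected curve of genus $g\ge2$ over an algebraically closed field $\Bbbk$ of characteristic $p>2$. Let $F:X\to X'$ be the relative Frobenius. Fix $x_0\in X'$ and $\varepsilon\in\{0,1\}$, and put
$$n=g-1,\qquad \delta=\mathcal O_{X'}(\varepsilon x_0),\qquad D=F^*\delta .$$
Let $\mathcal M'$ and $\mathcal M$ be the moduli spaces of stable rank-two bundles with determinants $\delta$ and $D$. Both have dimension $3n$.

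A *flat bundle* means a rank-two bundle with connection $(V,\nabla)$ on $X$ with determinant $(D,\nabla^{\rm can})$. Suppose its $p$-curvature $\psi$ is nonzero and nilpotent. Then $\ker\psi$ is the only horizontal line subbundle, and it equals $F^*L$ by Cartier descent. Call $s=\varepsilon-2\deg L$ the *type*. The flat bundle is stable exactly when $s>0$, and $\psi\neq0$ forces $s\le 2n$. So the stable types lie in
$$I=\{s:\ 1\le s\le 2n,\ s\equiv\varepsilon \bmod 2\}.$$

In the moduli space of stable flat bundles, let $Z_s$ be the reduced locus of type $s\in I$, and let $Z_0\cong\mathcal M'$ be the locus $\psi=0$. These loci have pure dimension $3n$. Let $d_s$ be the degree of the forgetful map $Z_s\dashrightarrow\mathcal M$. Degrees include inseparability, are summed over components, and are zero on non-dominant components. In particular, $d_0$ is the degree of the generalized Verschiebung $E\mapsto F^*E$.

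For $\varepsilon=0$, the notation of [PP] is $C_k=\overline{Z_{2k-2}}$ and $N_k=d_{2k-2}$ for $2\le k\le g$, and $N_0=d_0$.

### Previous results

The best results I know concern $\varepsilon=0$. This account relies on [PP] and on my recollection of the literature.

* Pauly and Pham [PP, Proposition 1.4] prove that $N_k>0$ for some unspecified $k\ge2$. They ask for which $k$ this holds (Question 7.3). They conjecture that it holds for $k=g$ (Conjecture 7.1, via Proposition 7.2), and they conjecture a linear relation among the $N_k$ (Conjecture 7.4).
* In genus two, $N_0=(p^3+2p)/3$, by Osserman [Os] and Lange–Pauly [LaP].
* In higher genus, Hoshi–Wakabayashi [HW] gave an upper bound for $N_0$. Kondo–Wakabayashi and Zhang computed $N_0$ for a *general* curve (see [PP, §6.2]).

### New results

Define a Laurent polynomial $H$ and a polynomial $A\in\mathbb Z[c]$ by
$$H(z)=\frac{z^p-2+z^{-p}}{z-2+z^{-1}}=\sum_{|k|<p}(p-|k|)z^k,\qquad 
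A\Big(\frac{\zeta+\zeta^{-1}}2\Big)=\sum_{z^p=\zeta}H(z)^n .$$
We write $[c^j]$ for coefficient extraction.

**Theorem.** *For every $X$, every odd $p$, and both values of $\varepsilon$, the following hold.*

**(a)** *Let $s\in I$. If $ps\ge g-1$, every irreducible component of $Z_s$ dominates $\mathcal M$. Otherwise none does.*

**(b)** *The degree of the generalized Verschiebung is*
$$d_0=p^{n}\Big(1+\sum_{j=1}^{p-1}\frac{(-1)^{\varepsilon(j+1)}}{(1-\cos(j\pi/p))^{n}}\Big).$$

**(c)** *For $s\in I$,*
$$d_s=2^{s+1}\,[c^{2n-s}]\ (1+c)^n\big(p^nA(c)-d_0\big).$$

**Corollary.** *For trivial determinant and every curve:*

1. *For $2\le k\le g$, $C_k$ is dominant if and only if $2p(k-1)\ge g-1$. This answers Question 7.3 of [PP].*
2. *Each of the $2^{2g}$ components $C_{g,\theta}$ is dominant, of degree $\frac12(p^nA(0)-N_0)$. So Conjecture 7.1 holds, and a general bundle has a connection whose $p$-curvature is nilpotent and nowhere zero.*
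3. *$(2p)^{3g-3}=2^{3g-3}N_0+\sum_{k=2}^g2^{2g-2k}N_k$. This is Conjecture 7.4.*

For example, $g=p=3$ gives $(N_0,N_2,N_3)=(49,\,7168,\,14848)$.

Parts (a) and (c) are the main improvement. In (b), what is new is the validity for all curves and for odd determinant. The proof does not use the earlier computations of $N_0$.

Section 3 proves (b) by computing the class of a point in the stack of all bundles. Section 4 counts horizontal line subsheaves in two ways, which gives linear equations for the $d_s$. Section 5 solves them and proves positivity.

## 2. Tools

We use intersection theory with rational coefficients on schemes [Fu] and quotient stacks [EG]. Numerical calculations take place in $\ell$-adic cohomology, with Tate twists omitted. The letter $\pi$ denotes projection along the curve. Since $p\ne2$, the stacks of stable bundles, Higgs bundles and flat bundles with fixed determinant are smooth $\mu_2$-gerbes over their moduli spaces.

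### 2.1. Kernel classes

Let $R=[R^0\to R^1]$ be a complex of vector bundles on a smooth base $B$, and put $r=\operatorname{rk}R^1-\operatorname{rk}R^0$. On the bundle of lines $\mathbb P=\mathbb P(R^0)$, the differential gives a section of $R^1(1)$. Let $Q=Q(R)$ be its zero scheme and $[Q]^{\rm vir}$ its localized top Chern class. With $\rho:Q\to B$ the projection and $x=c_1(\mathcal O(1))$, the projective bundle formula gives
$$\rho_*\big(x^j\cap[Q]^{\rm vir}\big)=c_{r+1+j}(-R)\qquad(j\ge0).\tag{1}$$

The class $[Q]^{\rm vir}$ commutes with refined pullback in $B$. It is unchanged when $R$ is tensored with a line bundle.

It also depends only on the quasi-isomorphism class of $R$. This is clear for $Q$ and $\mathcal O(1)$. The class itself is the part of expected dimension of
$$c\big(T_B+R(1)\big)^{-1}\cap\big(c(T_{\mathbb P})\cap s(Q,\mathbb P)\big),$$
and the last factor is intrinsic to $Q$ [Fu, Example 4.2.6].

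### 2.2. Picard bundles

Let $J$ be a component of the Picard scheme of $X$ or $X'$. Let $\mathcal L$ be a Poincaré bundle normalized at a point of the curve, $\sigma$ the class of that point, and $\theta$ the theta class. Then
$$c_1(\mathcal L)=(\deg\mathcal L)\sigma+\xi,\qquad \xi^2=-2\theta\sigma,\qquad \int_J\theta^g=g!,$$
and the Künneth components of $\xi$ form a basis of $H^1(J)$.

Let $G$ be a bundle of rank $a$ on the curve. By Grothendieck–Riemann–Roch, $R=R\pi_*(\mathcal L^{\pm1}\otimes G)$ has Chern character $\chi-a\theta$, where $\chi$ is its rank. Hence, for a line bundle $\Lambda$ with first Chern class $t$,
$$c(R\otimes\Lambda)=(1+t)^{\chi}\exp\Big(-\frac{a\theta}{1+t}\Big).\tag{2}$$

### 2.3. Very stable bundles

A stable bundle is *very stable* if it has no nonzero nilpotent Higgs field.

A general $V\in\mathcal M$ is very stable. Indeed, the kernel $L$ of such a field satisfies $H^0(L^2D^{-1}\Omega_X)\ne0$. If $m=\deg D-2\deg L$, then $L$ moves in dimension at most $2n-m$. The extension class of $V$ moves in a projective space of dimension $m+n-1$. The total is at most $3n-1$.

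If $V$ is very stable and $L\to V$ is any nonzero map from a line bundle, then
$$H^0(L^2D^{-1}\Omega_X)=0.\tag{3}$$
Otherwise the composite $V\to DL^{-1}\to L\otimes\Omega_X\to V\otimes\Omega_X$ would be a nonzero nilpotent Higgs field.

**Lemma 1.** *Let $V\in\mathcal M$ be very stable, and let $E$ be a semistable rank-two bundle on $X'$ with determinant $\delta$. Every nonzero map $F^*E\to V$ is an isomorphism.*

*Proof.* A map of rank two is an isomorphism because the determinants agree. Suppose the image is a line bundle $L$. Stability of $V$ shows that the kernel $DL^{-1}$ destabilizes $F^*E$. By Cartier descent and semistability of $E$, this kernel is not horizontal. Its second fundamental form is a nonzero map $DL^{-1}\to L\otimes\Omega_X$, contradicting (3). ∎

## 3. The degree of the Verschiebung

### 3.1. The class of a point

Let $\mathcal B$ be the stack of all rank-two bundles on $X$ with determinant $D$, and let $\mathcal W$ be the universal bundle. The stack is smooth of dimension $3n$. Constructions below are made compatibly on its open substacks of finite type.

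Fix a very stable $V$. Put
$$\mathcal G=\mathcal Hom(\mathcal W,V),\qquad R=R\pi_*\mathcal G,\qquad Q=Q(R).$$
Then $R$ has rank $-4n$, and $Q$ parametrizes pairs $(W,[f])$ with $0\ne f:W\to V$.

**Lemma 2.** *The stack $Q$ has pure dimension zero, and $[Q]^{\rm vir}=(2x)^g\cap[Q]$. The open part where $f$ is invertible maps isomorphically onto the reduced point $V$ of $\mathcal B$.*

*Proof.* A family in the invertible locus is étale locally constant, as one sees by taking a square root of $\det f$. Since $V$ is simple, the last assertion follows.

On the other locus, $f$ factors as $W\twoheadrightarrow L\hookrightarrow V$ with $m=\deg D-2\deg L>0$. By (3) and Serre duality, line *subbundles* of $V$ with invariant $m$ form a smooth scheme of dimension $m-n$. Twisting down by an effective divisor of degree $j$ adds $j$ parameters and increases $m$ by $2j$. So line *subsheaves* with invariant $m$ also move in dimension at most $m-n$.

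For a fixed isomorphism class $L$, the extensions $0\to DL^{-1}\to W\to L\to0$ form a stack of dimension
$$-\chi(DL^{-2})-1=n-m-1.$$
So the non-invertible locus has dimension at most $-1$, and $\dim Q=0$.

Choose a sufficiently large effective divisor $\Sigma$ and represent $R$ by
$$R^0=\pi_*\mathcal G(\Sigma)\longrightarrow R^1=\pi_*(\mathcal G(\Sigma)|_\Sigma).$$
On $\mathbb P(R^0)$, let $f$ be the tautological meromorphic map and $v_0$ its principal part. Thus $Q=\{v_0=0\}$. The determinant is a nondegenerate quadratic form on $\mathcal G$; write $\det f=\frac12(f,f)$. On $Q$, define
$$\omega:R^1(1)\to H^1(X,\mathcal O_X)\otimes\mathcal O(2)$$
by sending $v$ to the cohomology class of the principal part $(f,v)$. This map is surjective: the map $(f,-):\mathcal G\to\mathcal O_X$ is generically surjective on each curve, hence surjective on $H^1$.

Locally on a smooth chart of $\mathcal B$, choose a linear lifting $v\mapsto\tilde v$ from $R^1$ to $\pi_*(\mathcal G(\Sigma)|_{2\Sigma})$. Extend $\omega$ off $Q$ by
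$$\tilde\omega(v)=\big[(f-\tfrac12\tilde v_0,\tilde v)\big].$$
Since $f-\tilde v_0$ has no pole, $(f-\frac12\tilde v_0,\tilde v_0)$ is the principal part of the global function $\det f$. Therefore $\tilde\omega(v_0)=0$.

So $Q$ is locally cut out by a section of the subbundle $\ker\tilde\omega$. This subbundle has rank $\operatorname{rk}R^1-g=\dim\mathbb P(R^0)$. As $\dim Q=0$, the embedding of $Q$ is regular, with normal bundle $\ker\omega$. The excess bundle is $\mathcal O(2)^{\oplus g}$, and the excess intersection formula proves the lemma. ∎

Define $\tau_V=\rho_*[Q]$, a class of codimension $3n$ on $\mathcal B$. By (1) and Lemma 2,
$$\rho_*(x^j\cap[Q])=2^{-g}c_{3n+j}(-R)\qquad(j\ge g).\tag{4}$$
We will recover the case $j=0$ from these identities.

### 3.2. A formula for the class

For a family $\mathcal W$ of rank-two bundles, define Newstead's classes $\alpha,\beta,\gamma$ by
$$c_2(\mathcal End\,\mathcal W)=2\alpha\sigma-\beta+4\eta,\qquad \eta^2=\gamma\sigma,$$
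where $\eta$ has degree one along the curve. They have codimensions $1,2,3$.

The group $\Gamma=\operatorname{Pic}(X)[2]$ acts on $\mathcal B$ by tensor product. The ring $H^*(\mathcal B,\mathbb Q_\ell)^\Gamma$ is the cohomology of a component of $\operatorname{Bun}_{PGL_2}$. By the Atiyah–Bott theorem, valid in every characteristic [HS], it is generated by $\alpha$, $\beta$ and the Künneth components of $\eta$.

Let $\tau$ be the average of the cohomology classes $\tau_{V\otimes N}$ over $N\in\Gamma$. It lies in this ring.

Write formally $\beta=4y^2$, and define $\Phi(t)=\sum_j\Phi_jt^j\in\mathbb Q[\alpha,\beta,\gamma][[t]]$ by
$$\Phi(t)=(1-y^2t^2)^{2n}\exp\Big(\alpha\frac{\operatorname{artanh}yt}{y}-\frac{\gamma}{2y^2}\Big(\frac t{1-y^2t^2}-\frac{\operatorname{artanh}yt}y\Big)\Big).$$
Also put
$$\Xi=y^{2n}\,[t^n]\ \Phi(t)\exp\Big(\frac{\gamma t}{y^2(1-y^2t^2)}\Big)\in\mathbb Q[\alpha,\beta,\gamma].$$

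**Proposition 3.** $\ \tau=2^{-g}\big(\Phi_{3n}-(-1)^\varepsilon\,\Xi\big)$.

*Proof.* Take $m>0$ with $m\equiv\varepsilon\bmod 2$. Let $J$ parametrize the line bundles $L$ on $X$ with $\deg D-2\deg L=m$. Let $\Lambda$ be the universal line bundle on $B\mathbb G_m$, and put $y=c_1(\Lambda)$. The family
$$\mathcal L\Lambda^{-1}\oplus D\mathcal L^{-1}\Lambda$$
defines a morphism $\iota_m:J\times B\mathbb G_m\to\mathcal B$. Under $\iota_m^*$,
$$\alpha\mapsto4\theta-2my,\qquad\beta\mapsto4y^2,\qquad\eta\mapsto2y\xi,\qquad\gamma\mapsto-8y^2\theta.\tag{5}$$

These maps are jointly injective on $H^*(\mathcal B)^\Gamma$. To see this, identify the varieties $J$ by translation. A polynomial in the generators with leading term $\alpha^aP(\beta,\eta)$ restricts to a polynomial in $m$ with nonzero leading coefficient $(-2y)^aP(4y^2,2y\xi)$. It therefore suffices to compute $\iota_m^*\tau_V$ for an arbitrary very stable $V$.

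By (2) and (5),
$$\iota_m^*c_t(-R)=(1+yt)^{2n-m}(1-yt)^{2n+m}\exp\Big(\frac{4\theta t}{1-y^2t^2}\Big)=\iota_m^*\Phi(t).$$
Work in $H^*(J)[y^{\pm1}]$, and put $a_j=\iota_m^*\rho_*(x^j\cap[Q])$ for $j\ge0$.

Since $V$ is stable, $\operatorname{Hom}(DL^{-1},V)=0$. So the pullback of $Q$ is the product of $B\mathbb G_m$ with the projective scheme of pairs $(L,[L\to V])$. The class $x+y$ comes from that scheme and is nilpotent. Refined pullback commutes with proper pushforward. Expanding $x^j=((x+y)-y)^j$ therefore shows that $a_j$ is $(-y)^j$ times a polynomial in $j$, for all $j\ge0$.

Now consider the rational function
$$\Psi(x)=x^{4n}\iota_m^*\Phi(1/x)=(x+y)^{2n-m}(x-y)^{2n+m}\exp\Big(\frac{4\theta x}{x^2-y^2}\Big).$$
Since $\theta^{g+1}=0$ and $2n+m\ge g$, its only possible finite pole is $x=-y$. The sequence
$$2^{-g}\operatorname{Res}_{x=-y}x^{j-g}\Psi(x)\,dx$$
is also $(-y)^j$ times a polynomial in $j$. For $j\ge g$ it equals $a_j$, by the residue theorem and (4). Hence it equals $a_j$ for $j=0$ as well.

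For $j=0$ there is an additional pole at the origin, so
$$\iota_m^*\tau_V=2^{-g}\big(\iota_m^*\Phi_{3n}-[x^n]\Psi(x)\big),$$
where $\Psi$ is expanded at $0$. Finally,
$$\Psi(y^2t)=(-1)^my^{4n}\,\iota_m^*\Phi(t)\exp\Big(\frac{-8\theta t}{1-y^2t^2}\Big).$$
This gives $[x^n]\Psi=(-1)^\varepsilon\iota_m^*\Xi$. ∎

### 3.3. Integration

Let $\mathcal N$ be the moduli space of stable rank-two bundles on $X'$ with determinant $\mathcal O(x_0)$, and let $\mathcal U$ be a universal bundle. Thaddeus's formula [Th] states that, for $i+2j+3k=3n$,
$$\int_{\mathcal N}\alpha^i\beta^j\gamma^k=(-1)^{g-k}\frac{g!\,i!}{(g-k)!}\,2^{2n-k}\,[t^{\,i+k-n}]\frac{-t}{\sinh t}.\tag{6}$$
It holds in characteristic $p$ because the pointed curve, the smooth projective variety $\mathcal N$ and its universal bundle all lift to characteristic zero.

We define a family $\mathcal E$ of semistable bundles with determinant $\delta$, over a smooth projective variety $S$, and a functional $\langle\ \rangle$ on polynomials in its Newstead classes.

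* If $\varepsilon=1$, take $S=\mathcal N$, $\mathcal E=\mathcal U$ and $\langle P\rangle=\int_SP$.
* If $\varepsilon=0$, let $S\to\mathcal N$ be the bundle of rank-one quotients of $\mathcal U_{x_0}$. Take the Hecke family $\mathcal E=\ker(\mathcal U\to\mathcal O_{x_0}\boxtimes\mathcal O_S(1))$. Put $h=c_1(\mathcal O_S(1))-\frac12c_1(\mathcal U_{x_0})$ and $\langle P\rangle=-\int_ShP$.

In the second case, the part of $S$ where $\mathcal E$ is stable is a $\mathbb P^1$-fibration over $\mathcal M'$. On the fibre over $E$, the quotient $\mathcal U/E$ is the tautological line in $E(x_0)_{x_0}$. So $-h$ has degree one on this fibre.

Moreover, $4h^2=\beta$, the Newstead classes of $\mathcal E$ are $(\alpha+2h,\beta,\gamma)$, and $h$ pushes forward to $1$ on $\mathcal N$. Hence
$$\Big\langle\frac{\alpha^i}{i!}\beta^j\gamma^k\Big\rangle=-\sum_l\frac1{(2l)!}\int_{\mathcal N}\frac{\alpha^{i-2l}}{(i-2l)!}\beta^{j+l}\gamma^k .$$
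This multiplies the series in (6) by $-\cosh t$.

Put $\kappa(t)=\coth t$ if $\varepsilon=0$ and $\kappa(t)=-1/\sinh t$ if $\varepsilon=1$. Write $t\kappa(t)=\sum_{q\ge0}\kappa_qt^q$, so that $\kappa_0=(-1)^\varepsilon$. In both cases,
$$\Big\langle\frac{\alpha^i}{i!}\,y^{2j}\,\frac{\gamma^k}{k!}\Big\rangle=(-1)^g\binom gk(-2)^k2^q\kappa_q,\qquad q=i+k-n=2(n-j-k).\tag{7}$$
The value is zero for $q<0$. Extend the functional by zero outside codimension $3n$. Summing (7), as in Zagier [Za], gives
$$\langle f\,e^{u\alpha+w\gamma}\rangle=(-1)^g[y^{2n}]\ f\,(u-2y^2w)^g\,2y\,\kappa(2yu)\tag{8}$$
for power series $f,u,w$ in $y^2$ with $u(0)\ne0$.

**Proof of Theorem (b).** Pass to a Bloch–Gieseker cover of $S$, that is, a smooth finite flat cover on which $\det\mathcal E_{x_0}$ has a square root. After a twist, $F^*\mathcal E$ defines a morphism from this cover to $\mathcal B$. We divide all integrals by the degree of the cover.

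Take $V$ general. By Lemma 1, the morphism avoids the closed set of bundles admitting a rank-one map to $V$. Outside that set, $\tau_V$ is the class of the reduced point $V$, by Lemma 2. By generic flatness, its pullback is the class of the scheme-theoretic fibre. This fibre consists of $d_0$ points if $\varepsilon=1$, and of $d_0$ Hecke lines if $\varepsilon=0$, counted with multiplicity. The same holds for each $V\otimes N$ with $N\in\Gamma$.

Frobenius pullback multiplies $\sigma$ by $p$. So the Newstead classes of $F^*\mathcal E$ are $(p\alpha,\beta,p\gamma)$. Proposition 3 now gives
$$2^gd_0=\langle\Phi_{3n}(p\alpha,\beta,p\gamma)\rangle-(-1)^\varepsilon\langle\Xi(p\alpha,\beta,p\gamma)\rangle.\tag{9}$$

For the first term, apply (8) with
$$f=(1-y^2)^{2n},\qquad u=p\,\frac{\operatorname{artanh}y}{y},\qquad u-2y^2w=\frac p{1-y^2}.$$
Substituting $y=\tanh v$, we get
$$(-1)^g\,2p^g\operatorname{Res}_{v=0}\frac{\kappa(2pv)}{\sinh^{2n}v}\,dv=p^n\sum_{j=1}^{2p-1}\frac{(-1)^{\varepsilon(j+1)}}{\sin^{2n}(j\pi/2p)}.\tag{10}$$
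The equality is the residue theorem on the cylinder $\mathbb C/\pi\sqrt{-1}\,\mathbb Z$, at whose ends the integrand decays.

The polynomial $\Xi$ has total degree $n$ in the two variables $\alpha,\gamma$, with top part $(\alpha y^2+\gamma)^n/n!$. By (7), only this part contributes. Hence
$$\langle\Xi(p\alpha,\beta,p\gamma)\rangle=p^n\kappa_0(-1)^g\sum_{k=0}^{g-1}\binom gk(-2)^k=(-1)^\varepsilon p^n(1-2^g).$$

In the sum in (10), the term $j=p$ equals $1$, and the terms $j$ and $2p-j$ agree. Substituting into (9) and using $2\sin^2(\vartheta/2)=1-\cos\vartheta$ proves (b). ∎

## 4. Counting horizontal line subsheaves

### 4.1. Cycles supported on nilpotent cones

Let $B$ be smooth of finite type. Let $\partial:K^0\to K^1$ be a map of vector bundles of equal rank on $X'\times B$, with $\deg K^1-\deg K^0=4n$ on fibres. Let $N(\partial)\subset B$ be the closed set where $\partial_b$ is not injective as a map of sheaves.

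Take $m\gg0$ with $m\equiv\varepsilon\bmod2$. Now let $J$ parametrize the line bundles $L$ on $X'$ with $\varepsilon-2\deg L=m$. On $B\times J$ we have the complex of vector bundles
$$R=[\pi_*(K^0\otimes\mathcal L^{-1})\to\pi_*(K^1\otimes\mathcal L^{-1})].$$
The scheme $Q(R)$ lies over $N(\partial)$. Pushing forward its virtual class defines
$$z_m(\partial)\in CH_{\dim B-3n}(N(\partial)).$$
By (1), the image of this class on $B$ is $\int_Jc_{4n+1}(-R)$. Section 2.1 gives three further properties.

* The class $z_m$ commutes with refined pullback.
* It is unchanged on tensoring $K^\bullet$ with a line bundle of fibre degree zero, since such a twist can be absorbed by translating $J$ over $B$.
* If $N(\partial)$ is nowhere dense, it depends only on $\operatorname{coker}\partial$, because then $K^\bullet\simeq(\operatorname{coker}\partial)[-1]$.

If $N(\partial)$ has pure codimension $3n$, then $z_m(\partial)$ is a well-defined linear combination of its components.

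We apply this to trace-free Higgs fields $\phi:E\to E\otimes\Omega_{X'}$ and to connections $\nabla:F_*V\to F_*(V\otimes\Omega_X)$. In both cases $N(\partial)$ is the nilpotent locus. For connections this follows from Cartier descent applied to $\ker\psi$.

Put
$$b(m)=\binom{m+n-1}{2n-1},\qquad\mu_0(m)=2^gb(m),$$
$$\mu_s(m)=[\zeta^m]\frac{\zeta^s(1+\zeta^2)^{2n-s}}{(1-\zeta^2)^{2n}}\qquad(s\in I).$$

### 4.2. The Higgs side

Let $\mathcal H$ be the stack of stable trace-free rank-two Higgs bundles on $X'$ with determinant $\delta$. Define loci $Z'_0$ and $Z'_s$ as in §1, using $\phi$ in place of $\psi$. We compute multiplicities from torus weights at suitable fixed points, an idea of Hausel and Hitchin [HH].

**Proposition 4.** *Each $Z'_s$ is smooth of pure dimension $3n$, and $\operatorname{Pic}(X')[2]$ permutes its components transitively. On $\mathcal H$,*
$$z_m(\phi)=\sum_{s\in I\cup\{0\}}\mu_s(m)\,[\overline{Z'_s}].$$

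*Proof.* **Step 1: the strata.** For $s=0$ the first sentence is clear. A point of type $s\in I$ is an extension $0\to L\to E\to L_1\to0$, where $L_1=\delta L^{-1}$, together with a nonzero map $u:L_1\to L\otimes\Omega_{X'}$.

Under the action $\phi\mapsto\lambda\phi$, its limit as $\lambda\to\infty$ is the fixed point $e=(L\oplus L_1,u)$. These fixed points are parametrized by the pairs $(L,\operatorname{div}u)$. The pairs form a $\operatorname{Pic}(X')[2]$-torsor over $\operatorname{Sym}^{2n-s}X'$.

Let $\Lambda$ be the scaling character and $t=c_1(\Lambda)$. Up to an overall twist, the equivariant Higgs complex at $e$ is
$$L\oplus L_1\Lambda\longrightarrow (L\Lambda\oplus L_1\Lambda^2)\otimes\Omega_{X'}.\tag{11}$$
The deformation complex $\mathcal End_0E\to\mathcal End_0E\otimes\Omega_{X'}\Lambda$ has cohomology only in degree one. By Riemann–Roch, the tangent weights $-1,0,1,2$ have multiplicities
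$$n+s,\quad 2n-s,\quad 2n-s,\quad n+s.$$
In particular, the type is locally constant on the fixed locus.

Any point having a limit as $\lambda\to\infty$ is nilpotent. So the connected components of $Z'_s$ are Białynicki-Birula cells. They are smooth and locally closed, with tangent space at $e$ equal to the part of nonpositive weight. This proves the first sentence. It also shows that the equivariant Euler class of the normal space at $e$ is $2^{n+s}t^{3n}$.

**Step 2: a fixed point on only one component.** In a given component of $Z'_s$, choose $e$ with $\operatorname{div}u$ reduced. It does not lie on the closed set $Z'_0$.

Suppose it is the limit of a family of type $s'\in I$ over a discrete valuation ring. Extend the generic kernel to a map $f:\widetilde L\to\widetilde E$ from a line bundle, nonzero on the special fibre. The Higgs field factors as
$$\widetilde E\xrightarrow{f^\vee}\delta\widetilde L^{-1}\xrightarrow{\tilde u}\widetilde L\otimes\Omega_{X'}\xrightarrow{f}\widetilde E\otimes\Omega_{X'}.$$
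Here $\tilde u$ is regular, because $f$ does not vanish at the generic point of the special fibre. A zero of $f$ on the special fibre would be a double zero of $u$. So $f$ is a subbundle and $s'=s$. Thus only one component of the nilpotent locus passes through $e$.

**Step 3: the coefficients.** The cycle $z_m$ is defined equivariantly. Let $\mu$ be its coefficient along this component. Restricting its class to $e$ gives
$$\int_Jc_{4n+1}(-R_e)=\mu\,2^{n+s}t^{3n}.$$
By (2) and (11),
$$c(-R_e)=(1+t)^{2n-s}(1+2t)^{(m+s)/2+n}\exp\Big(\frac{2t\theta}{1+2t}\Big).$$
Therefore
$$\mu=2^{1-s}[t^{2n-1}]\ (1+t)^{2n-s}(1+2t)^{(m+s)/2-1}.$$
On the other hand, the residue theorem gives
$$\mu_s(m)=-\operatorname{Res}_{q=1}\frac{(1+q)^{2n-s}}{(1-q)^{2n}}\,q^{-(m-s)/2}\,\frac{dq}q .$$
The substitution $q=1/(1+2t)$ shows that $\mu=\mu_s(m)$.

For $s=0$, restrict to a general point $e=(E,0)$. The normal Euler class is $t^{3n}$, and
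$$c(-R_e)=(1+t)^{m+2n}\exp\Big(\frac{2t\theta}{1+t}\Big).$$
Hence $\mu=2^g[t^{2n-1}](1+t)^{m+n-1}=\mu_0(m)$. ∎

### 4.3. The de Rham side

Let $\mathcal F$ be the stack of stable flat bundles.

**Proposition 5.** *Each $Z_s$ is smooth of pure dimension $3n$, and $\operatorname{Pic}(X')[2]$ permutes its components transitively. On $\mathcal F$,*
$$z_m(\nabla)=\sum_{s\in I\cup\{0\}}\mu_s(m)\,[\overline{Z_s}].$$

*Proof.* Define $\widetilde{\mathcal H}$ and $\widetilde{\mathcal F}$ by letting the determinant vary with fixed degree, while keeping $\operatorname{tr}\phi=0$ and $\operatorname{tr}\psi=0$ respectively. Tensoring with $N$, respectively with $(F^*N,\nabla^{\rm can})$, gives smooth surjections
$$\mathcal H\times\operatorname{Pic}^0(X')\to\widetilde{\mathcal H},\qquad\mathcal F\times\operatorname{Pic}^0(X')\to\widetilde{\mathcal F}.$$
Indeed, $\operatorname{tr}\psi=0$ means that the determinant descends to $X'$, and squaring is étale on the Picard stack.

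These maps preserve types and the cycles $z_m$. Their fibres on isomorphism classes are $\operatorname{Pic}(X')[2]$-orbits, so the transitivity assertions amount to connectedness of the strata of $\widetilde{\mathcal H}$ and $\widetilde{\mathcal F}$.

By Proposition 4, it now suffices to identify étale neighbourhoods of the two nilpotent loci, preserving types and identifying $\operatorname{coker}\phi$ with $\operatorname{coker}\nabla$. We use the local Morita equivalence of Groechenig [Gr], normalized along the zero section as in the work of Ogus–Vologodsky and de Cataldo–Groechenig–Zhang.

Let $\mathcal D$ be the Frobenius pushforward of the sheaf of crystalline differential operators on $X$. By [BMR], it is an Azumaya algebra of rank $p^2$ on $T^*X'$, its centre acts through the $p$-curvature, and $F_*\mathcal O_X$ splits it on the zero section. By [LP, Proposition 3.2], $\det\psi$ descends in families to $\mathfrak a=H^0(X',\Omega_{X'}^2)$.

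Let $\lambda$ be the tautological form on $T^*X'$, and consider the projective family of curves
$$Y=\{\lambda(\lambda^2+a)=0\}\subset T^*X'\times\mathfrak a .$$
Its restrictions to the infinitesimal neighbourhoods of $0\in\mathfrak a$ are nilpotent thickenings of $X'$. The splitting extends successively over them, because the obstructions lie in coherent $H^2$ groups of a curve. Grothendieck's existence theorem and Artin approximation then give a splitting module $P$ on $Y_U$, for an étale neighbourhood $U$ of $0$ with one point above $0$.

On the zero section $X'\times U$, the module $P$ differs from $F_*\mathcal O_X$ by a line bundle. Twisting by the pullback of its inverse, we arrange that $P|_{X'\times U}=F_*\mathcal O_X$.

The module $P$ is invertible over $\mathcal O_{Y_U}\otimes_{\mathcal O_{X'}}F_*\mathcal O_X$. This can be checked on fibres, where it is a simple $p$-dimensional module over the Weyl algebra. Consequently, under the Morita equivalence
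$$F_*V=P\otimes_{\mathcal O_{Y_U}}E,$$
the pair $(V,\psi)$ is locally isomorphic to $F^*(E,\phi)$. So the equivalence preserves local freeness, rank and characteristic polynomial. By Cayley–Hamilton, it applies to all families under consideration over $U$.

The equivalence is exact and sends $(E,0)$ to $(F^*E,\nabla^{\rm can})$ in every rank. It therefore preserves the degree condition, stability and type on nilpotent objects. Since stability is open, it identifies the required neighbourhoods.

Finally, regard $\Omega_X$ as a right module over differential operators. It has zero $p$-curvature, so the Cartier isomorphism gives
$$F_*\Omega_X\otimes_{\mathcal D}P=F_*\Omega_X\otimes_{\mathcal D}F_*\mathcal O_X=\Omega_{X'},$$
supported on the zero section. Hence
$$\operatorname{coker}\nabla=F_*\Omega_X\otimes_{\mathcal D}F_*V=\Omega_{X'}\otimes_{\mathcal O_{Y_U}}E=\operatorname{coker}\phi .\qquad∎$$

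### 4.4. The global count

**Proposition 6.** *For all sufficiently large $m\equiv\varepsilon\bmod 2$,*
$$2^gb(m)\,d_0+\sum_{s\in I}\mu_s(m)\,d_s=(2p)^g\,b(pm).\tag{12}$$

*Proof.* Take $V\in\mathcal M$ general. Since $H^1(\mathcal End_0V\otimes\Omega_X)=0$, it has a connection $\nabla_0$ with the prescribed determinant. Such connections form an affine space $\operatorname{Conn}(V)$ of dimension $3n$.

We compactify it using $t$-connections, as considered in [LP] and [PP]:
$$\mathbb P^{3n}=\mathbb P\big(\Bbbk\nabla_0\oplus H^0(\mathcal End_0V\otimes\Omega_X)\big).$$
Every operator in this vector space is $\mathcal O_{X'}$-linear. So there is a universal map
$$\partial:F_*V\boxtimes\mathcal O\to F_*(V\otimes\Omega_X)\boxtimes\mathcal O(1).$$
The points at infinity are nonzero trace-free Higgs fields. They are injective because $V$ is very stable. Thus $N(\partial)$ is a finite subset of $\operatorname{Conn}(V)$.

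By generic flatness, the refined pullback of $[\overline{Z_s}]$ to $\operatorname{Conn}(V)$ has degree $d_s$. Proposition 5 shows that $\deg z_m(\partial)$ is the left side of (12).

Now let $t$ be the hyperplane class. The bundles $F_*V$ and $F_*(V\otimes\Omega_X)$ have rank $2p$, and $\chi(F^*L^{-1}\otimes V\otimes\Omega_X)=pm+2n$ for $L\in J$. So (2) gives
$$c(-R)=(1+t)^{pm+2n}\exp\Big(\frac{2pt\theta}{1+t}\Big).$$
Its integral over $\mathbb P^{3n}\times J$ is $(2p)^g[t^{2n-1}](1+t)^{pm+n-1}=(2p)^gb(pm)$. ∎

## 5. Solving the equations

**Proof of Theorem (c).** Put $c=(\zeta+\zeta^{-1})/2$. We have
$$\sum_{m\ge0}b(m)\zeta^m=\frac{\zeta^n}{(1-\zeta)^{2n}}=\frac1{(2c-2)^n},$$
$$\sum_{m\ge0}b(pm)\zeta^m=\frac1p\sum_{z^p=\zeta}\frac1{(z-2+z^{-1})^n}=\frac{A(c)}{p\,(2c-2)^n},$$
$$\sum_{m\ge0}\mu_s(m)\zeta^m=\frac{2^{-s}c^{2n-s}}{(c^2-1)^n}\qquad(s\in I).$$

Set $G(c)=(1+c)^n(p^nA(c)-d_0)$. Equation (12) says that
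$$\frac{\sum_{s\in I}2^{-s}d_s\,c^{2n-s}-G(c)-(-1)^\varepsilon G(-c)}{(c^2-1)^n}$$
is a polynomial in $\zeta$. It is invariant under $\zeta\mapsto\zeta^{-1}$, so it is constant. It vanishes at $\zeta=0$, as all three series above do. Hence
$$\sum_{s\in I}2^{-s}d_s\,c^{2n-s}=G(c)+(-1)^\varepsilon G(-c).\tag{13}$$
Comparing coefficients proves (c). ∎

**Lemma 7.** *The polynomial $p^nA(c)-d_0$ has nonnegative coefficients, positive constant term, and degree $n-\lceil n/p\rceil$.*

*Proof.* The coefficient of $z^k$ in $H(z)^n$ is positive for $|k|\le n(p-1)$ and zero otherwise. Summing over $z^p=\zeta$ retains the exponents divisible by $p$. So $\deg A=\lfloor n(p-1)/p\rfloor=n-\lceil n/p\rceil$.

Let $T_k=(z^k+z^{-k})/2$ be the Chebyshev polynomials in $x=(z+z^{-1})/2$. By definition, $A(c)$ is the trace of multiplication by $H^n$ on
$$\mathbb Q[c][x]/(T_p(x)-c).$$
This module has basis $T_0,\dots,T_{p-1}$ over $\mathbb Q[c]$. In it,
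$$HT_i=\sum_{|k|<p}(p-|k|)T_{i+k},\qquad T_{-j}=T_j,\qquad T_p=c,\qquad T_{p+j}=2cT_j-T_{p-j}.$$

Let $0\le i<p$, and write $a_+=\max(a,0)$. The coefficient of $T_0$ in $HT_i$ is $p-i+ic$. For $0<j<p$, the coefficient of $T_j$ is
$$p-|i-j|+(p-i-j)_+-(i+j-p)_++2c(i-j)_+=2\big(p-\max(i,j)\big)+2c(i-j)_+ .$$
All these matrix entries have nonnegative coefficients. Therefore so does $A$.

It remains to show that $p^nA(0)>d_0$. Put $f(\vartheta)=(1-\cos\vartheta)^{-n}$, which is positive and decreasing on $(0,\pi)$. Since $H=(1-T_p(x))/(1-x)$, summing over the roots of $T_p$ gives
$$A(0)=\sum_{j=1}^pf\Big(\frac{(2j-1)\pi}{2p}\Big).$$
For $2\le j\le p-1$, the $j$-th term exceeds $f(j\pi/p)$. Since $f(\pi/p)\ge1$, the first term satisfies
$$f(\pi/2p)=\big(2+2\cos(\pi/2p)\big)^nf(\pi/p)>1+f(\pi/p).$$
By Theorem (b), $A(0)>1+\sum_{j=1}^{p-1}f(j\pi/p)\ge p^{-n}d_0$. ∎

**Proof of Theorem (a).** By Lemma 7, the coefficient of $c^j$ in $G$ is positive exactly for $0\le j\le2n-\lceil n/p\rceil$. Indeed, the constant and leading terms of $p^nA-d_0$, multiplied by $(1+c)^n$, already cover this range. By (c), $d_s>0$ exactly when $s\ge\lceil n/p\rceil$, that is, when $ps\ge g-1$.

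By Proposition 5, twisting by two-torsion line bundles permutes the components of $Z_s$ transitively. Twisting commutes with the forgetful map, so all these components have the same degree. ∎

**Proof of the Corollary.** Statement 1 is Theorem (a) with $s=2k-2$.

For statement 2, Theorem (c) gives $d_{2n}=2^{2g-1}(p^nA(0)-d_0)$, which is positive by Lemma 7. This degree is shared equally by the $2^{2g}$ components $C_{g,\theta}$. In type $2n$, the $p$-curvature is given by a nonzero section of a line bundle of degree zero, so it vanishes nowhere.

For statement 3, put $c=1$ in (13). We have $G(-1)=0$. Also $A(1)=p^{2n}$, because $H(1)=p^2$ and $H$ vanishes at the other $p$-th roots of unity. Multiplying by $2^{2n}$ gives
$$\sum_{s\in I}2^{2n-s}d_s=2^{3n}(p^{3n}-d_0),$$
which is the asserted relation. ∎

## References

* [BMR] R. Bezrukavnikov, I. Mirković, D. Rumynin, *Localization of modules for a semisimple Lie algebra in prime characteristic*, Ann. of Math. 167 (2008).
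* [EG] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).
* [Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
* [Gr] M. Groechenig, *Moduli of flat connections in positive characteristic*, Math. Res. Lett. 23 (2016).
* [HH] T. Hausel, N. Hitchin, *Very stable Higgs bundles, equivariant multiplicity and mirror symmetry*, Invent. Math. 228 (2022).
* [HS] J. Heinloth, A. Schmitt, *The cohomology rings of moduli stacks of principal bundles over curves*, Doc. Math. 15 (2010).
* [HW] Y. Hoshi, Y. Wakabayashi, *An upper bound on the generic degree of the generalized Verschiebung for rank two stable bundles*.
* [LaP] H. Lange, C. Pauly, *On Frobenius-destabilized rank-2 vector bundles over curves*, Comment. Math. Helv. 83 (2008).
* [LP] Y. Laszlo, C. Pauly, *On the Hitchin morphism in positive characteristic*, Int. Math. Res. Not. (2001).
* [Os] B. Osserman, *The generalized Verschiebung map for curves of genus 2*, Math. Ann. 336 (2006).
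* [PP] C. Pauly, T. T. Pham, *Nonabelian Hodge theory in positive characteristic for rank-2 vector bundles over curves*, arXiv, November 2026.
* [Th] M. Thaddeus, *Conformal field theory and the cohomology of the moduli space of stable bundles*, J. Differential Geom. 35 (1992).
* [Za] D. Zagier, *On the cohomology of moduli spaces of rank two vector bundles over curves*, in *The Moduli Space of Curves*, Progr. Math. 129 (1995).
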